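# Stretched-exponential thermalization of coupled one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly coupled one-dimensional Bose gases thermalize through three-body collisions. Numerical evidence has suggested that the linearized collision operator is gapless, but the reason for this and the law of relaxation have remained unknown. We settle both questions for the collision integral at leading order in the momentum transfer. For every finite repulsion, positive temperature and density, we prove that the relaxation spectrum is the whole half-line $[0,\infty)$. The autocorrelation of every nonconserved ultra-local charge decays as $\exp[-(1+o(1))\sqrt{t/t_*}]$, with one time $t_*$ that we obtain in closed form. The slow modes are fast quasiparticles, whose rapidity diffusion constant falls off as $\lambda^{-4}$. The operator obtained in the limit of infinite repulsion is instead gapped. In the dilute gas, we show that the gap is absent to all orders in the momentum transfer.

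---

Arrays of one-dimensional Bose gases are a standard setting for studying how weakly broken integrability leads to thermalization [1,2]. Each tube relaxes quickly to a generalized Gibbs ensemble. The coupling between tubes then changes the rapidity distribution slowly, according to a Boltzmann equation [3]. Panfil, Gopalakrishnan and Konik derived the collision integral for coupled Lieb-Liniger gases [4]. By diagonalizing truncations of its linearization at strong coupling, they were led to conjecture that it has no gap, and they left open the origin and generality of this feature. Later work treated inequivalent tubes [5], computed transport coefficients from the fully dressed linearized operator [6], and recovered the collision integral from a generalized BBGKY hierarchy [7]. To our knowledge, the conjecture has remained unproved and no decay law has been found.

In the present work we prove the conjecture and determine the late-time decay, including the constant in the exponent. That fast particles can close the gap of a collision operator is familiar from soft potentials, where it leads to stretched-exponential upper bounds [8], and from relativistic kinetic theory [9]. Those results concern binary collisions of otherwise free particles. Here the collisions are ternary and their rates are dressed by strong interactions. We use exponential weights in the manner of Agmon and Davies [10] for the upper bound, and an explicit test function for a matching lower bound.

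*Model*—We consider two identical Lieb-Liniger tubes with repulsion $c$, coupled by
$$H'=\int dx\,dx'\,A(x-x')\,\hat\rho_1(x)\hat\rho_2(x').$$
We set $\hbar=1$ and the atomic mass to $1/2$, and write $\tilde A(k)$ for the Fourier transform of $A$. The thermal state with inverse temperature $\beta$ and chemical potential $\mu$ has filling $n=1/(1+e^{\epsilon})$, where [11]
$$\epsilon=\beta(\lambda^2-\mu)-T*\log(1+e^{-\epsilon}),\qquad T(\lambda)=\frac{c}{\pi(\lambda^2+c^2)}.\tag{1}$$
The dressing of a function is $f^{\rm dr}=(1-Tn)^{-1}f$, and the dressed kernel is $T^{\rm dr}=(1-Tn)^{-1}T$. We will need
$$Z=1^{\rm dr},\qquad v=(2\lambda)^{\rm dr}/Z,\qquad m=\rho_p(1-n),$$
where $\rho_p=nZ/2\pi$ is the rapidity distribution and $v$ is the effective velocity. Subscripts label arguments: $m_i=m(\lambda_i)$, $v_{ij}=v_i-v_j$, $T^{\rm dr}_{12}=T^{\rm dr}(\lambda_1,\lambda_2)$.

*Linearized Boltzmann equation for two tubes*—As in Ref. [4], both tubes are in the same state. We perturb the bare pseudoenergy to $\beta(\lambda^2-\mu)-f$ and describe the perturbation by $F=f^{\rm dr}=-\delta\epsilon$. The natural scalar product is the charge covariance, $(F,G)=\int d\lambda\,mFG$, with norm $\|\cdot\|$.

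The leading processes create one particle-hole pair in one tube and two in the other. At leading order in the momentum transfer they give $\partial_tF=-\mathcal LF$, where $\mathcal L$ is the self-adjoint operator with quadratic form
$$\mathcal E(F)=\Gamma\int d\lambda_0d\lambda_1d\lambda_2\;m_0Z_0^2\,m_1m_2\,(T^{\rm dr}_{12})^2\,|v_{12}|^3\;g_F[012]^2 .\tag{2}$$
Here
$$\Gamma=\frac\pi2\int dk\,k^2\tilde A^2(k),\qquad g_F=\frac{(f')^{\rm dr}}{Z},$$
and brackets denote divided differences with respect to velocity:
$$g[01]=\frac{g_0-g_1}{v_{01}},\qquad g[012]=\frac{g[01]-g[02]}{v_{12}} .$$
Equation (2) is a rewriting of Eqs. (19)–(21) of Ref. [6], and we recall its derivation in Appendix A. It requires no regularization. We take it as our starting point and make no further approximation.

*Results*—For $F$ orthogonal to the kernel of $\mathcal L$, let
$$C_F(t)=(F,e^{-t\mathcal L}F)=\int e^{-\gamma t}\,d\nu_F(\gamma).$$
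This is the equilibrium autocorrelation of the charge $f$, and $\nu_F$ is its distribution of relaxation rates. The entropy deficit of the perturbation $F$ is $\tfrac12C_F(2t)$ per tube and unit length. Define
$$D_0=\frac{\Gamma}{16}\int d\lambda_1d\lambda_2\,m_1m_2\,(T^{\rm dr}_{12})^2|v_{12}|^3,\qquad \frac1{t_*}=\frac83\,\beta^3D_0 .\tag{3}$$

**Theorem 1.** *Let $c$, $\beta$ and $\Gamma$ be positive and finite, and let $\mu$ be arbitrary.*

*(a) The kernel of $\mathcal L$ is spanned by $1^{\rm dr}$, $\lambda^{\rm dr}$ and $(\lambda^2)^{\rm dr}$. The spectrum of $\mathcal L$ is $[0,\infty)$.*

*(b) If $F$ is polynomially bounded and orthogonal to the kernel, then $C_F(t)\le\exp[-(1-o(1))\sqrt{t/t_*}]$.*

*(c) If, in addition, $F(\lambda)/\lambda$ tends to $+\infty$ or $-\infty$ at one end of the real line, then*
$$\lim_{t\to\infty}\frac{\log C_F(t)}{\sqrt t}=-\frac1{\sqrt{t_*}},\qquad \lim_{\gamma\to0}\gamma\log\nu_F\big((0,\gamma]\big)=-\frac1{4t_*}.\tag{4}$$

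The proof is given in the Supplemental Material. Here we describe the mechanism. A fast quasiparticle that gives up momentum $k$ also gives up energy $2\lambda k$. The other tube can absorb this only through the tail $\propto(k/\omega)^4$ of its structure factor. Accordingly, Eq. (2) reduces at large rapidity to the diffusion form $\int mD_0\lambda^{-4}F'^2$.

In terms of $\sqrt m\,F$, this is a Schrödinger problem with potential $\beta^2D_0/\lambda^2$, which vanishes at infinity. A mode with small rate $\gamma$ lives beyond the turning point $\lambda_\gamma$. It reaches thermal rapidities by tunneling, with amplitude $e^{-\Phi}$, where
$$\lambda_\gamma^2=\frac{\beta^2D_0}{\gamma},\qquad \Phi=\int_0^{\lambda_\gamma}\!d\lambda\,\beta\lambda\sqrt{1-\lambda^2/\lambda_\gamma^2}=\frac{\beta\lambda_\gamma^2}{3}=\frac1{8t_*\gamma}.\tag{5}$$
Maximizing $e^{-\gamma t-2\Phi}$ over $\gamma$ gives Eq. (4). The proof shows that the nonlocal terms and the dressing do not alter this exponent.

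The theorem has three immediate applications.

First, part (c) covers every ultra-local charge $f=\lambda^j$ with $j\ge3$, once its conserved part is removed. All these charges share the same $t_*$.

Second, consider a weak Bragg pulse that boosts the atoms by $\pm p$, so that $\delta\rho_p=p^2\rho_p''/2$. Then
$$F=\frac{\delta\rho_p-n\,T*\delta\rho_p}{m}\simeq2\beta^2p^2\lambda^2\qquad(|\lambda|\to\infty).$$
The conserved part of $F$ is the shift to the final thermal state. It behaves as $\beta^2p^2\lambda^2/c_V$, where $c_V$ is the specific heat per particle. The linearized Newton's cradle therefore obeys Eq. (4) whenever $c_V\neq1/2$.

Third, part (b) makes $\int\gamma^{-j}d\nu_F$ finite for every $j$. The Chapman-Enskog equations of Ref. [6], which invert $\mathcal L$ on polynomially bounded currents, are thus solvable. The viscosity and thermal conductivity are finite despite the absence of a gap.

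The slow modes depend on the decay of $T^{\rm dr}$ at large rapidity difference. This decay is lost if one expands in $1/c$ first.

**Theorem 2.** *In Eq. (2), replace $T^{\rm dr}$ by its large-$c$ value $1/\pi c$ and drop all other dressings. The resulting operator has discrete spectrum, a three-dimensional kernel and a strictly positive gap.*

Gaplessness therefore cannot be inferred from the strict strong-coupling limit. Since the slow modes involve large rapidities, one may also ask whether they are an artifact of the expansion in momentum transfer. In the dilute gas the matrix elements are known exactly, and the answer is no (Appendix B).

**Theorem 3.** *At lowest order in the density, and to all orders in the momentum transfer, the linearized collision operator has no gap whenever $k\tilde A(k)$ is bounded. That is, its Rayleigh quotient has infimum zero on functions orthogonal to $1,\lambda,\lambda^2$.*

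*Summary*—We have shown that the linearized collision operator of coupled Lieb-Liniger gases is gapless at every finite coupling. Relaxation follows a stretched exponential with exponent $1/2$, on a timescale fixed by equilibrium Bethe-ansatz data.

These are statements about the linearized golden-rule equation for identical tubes. We have not treated the nonlinear evolution after a strong pulse, and the convergence in Eq. (4) is not claimed to be uniform in $c$. For a potential with a finite range $1/k_r$, the expansion behind Eq. (2) requires $\beta|\lambda|k_r\ll1$. The relevant rapidities grow as $\beta^{-1/2}(t/t_*)^{1/4}$, so we expect corrections to Eq. (4) at times $t\sim t_*/(\beta k_r^2)^2$. Finding the decay law beyond that time is an open problem.

*Appendix A*—Here we recall the origin of Eq. (2). At small momentum, the one-pair and two-pair contributions to the structure factor are [4]
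$$S^1=2\pi\int d\lambda_0\,m_0Z_0^2\,\delta(\omega-v_0k),\qquad S^2=2\pi^2\int d\lambda_1d\lambda_2\,\frac{m_1m_2(T^{\rm dr}_{12})^2|v_{12}|^3}{(\omega/k-v_1)^2(\omega/k-v_2)^2}.$$
The golden-rule rate per unit length, $\tilde A^2S^1S^2\,dk\,d\omega/(2\pi)^2$, is therefore distributed as
$$dW=\pi\tilde A^2(k)\,\frac{m_0Z_0^2m_1m_2(T^{\rm dr}_{12})^2|v_{12}|^3}{v_{01}^2v_{02}^2}\,dk\,d\lambda_0d\lambda_1d\lambda_2 .$$
The three quasiparticles receive momenta $k_0=k$, $k_1$ and $k_2$, with $\sum k_i=\sum v_ik_i=0$. Including the backflow [5], the charge $f$ changes by
$$\Delta f=\sum_ik_i\,g_F(\lambda_i)=k\,v_{01}v_{02}\,g_F[012].$$
In the perturbed state $\epsilon'=\beta Zv-(f')^{\rm dr}$, so the ratio of backward to forward rates is $e^{\Delta f}$. Linearizing gives $\mathcal E(F)=\frac12\int dW(\Delta f)^2$. The double poles cancel, and Eq. (2) follows.

*Appendix B*—Here we prove Theorem 3. At lowest order in the density, $m\propto e^{-\beta\lambda^2}$ and dressing is absent. An atom $\lambda_0$ in one tube collides with atoms $\lambda_1,\lambda_2$ in the other. Primes denote outgoing rapidities. Let $k=\lambda_0'-\lambda_0$, $x=|\lambda_1-\lambda_2|$ and $x'=|\lambda'_1-\lambda'_2|$.

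The relative wave function of the pair is
$$\psi_x(z)=\frac{x\cos(xz/2)+c\sin(x|z|/2)}{\sqrt{x^2+c^2}}.$$
The density matrix element is proportional to $\int dz\cos(kz/2)\psi_x\psi_{x'}$. Its delta-function terms only permute rapidities and do not contribute to $\Delta f$. Using $\int_0^\infty dz\cos(kz/2)\sin(az/2)=2a/(a^2-k^2)$, the rest is the two-particle case of Slavnov's form factor [12]:
$$|\mathcal F|\propto\frac{c\,k^2\,xx'}{\sqrt{(x^2+c^2)(x'^2+c^2)}\;\prod_{j,l=1}^2|\lambda_j'-\lambda_l|}.$$

The total momentum $P$ and energy $E$ confine the rapidities to a circle. Along it, the only elementary symmetric polynomial that varies is $e_3=\lambda_0\lambda_1\lambda_2$ (see also Ref. [13]). Hence
$$\prod_i(z-\lambda_i)-\prod_i(z-\lambda_i')=\Delta e_3\quad\text{for all }z.$$
Setting $z=\lambda_1',\lambda_2',\lambda_0$ in turn gives $\prod_{j,l}|\lambda_j'-\lambda_l|=|k\,\Delta e_3|$. Thus $|\mathcal F|\le{\rm const}\cdot|k/\Delta e_3|$.

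Along the circle, $d\lambda_i/de_3=1/\prod_{j\ne i}(\lambda_i-\lambda_j)$. So $d\sum_if(\lambda_i)/de_3$ equals the ordinary second divided difference $f'[\lambda_0,\lambda_1,\lambda_2]$. The collision measure is $e^{-\beta E}dP\,dE$ times the uniform measure on the incoming and outgoing angles. By the mean value theorem, the quadratic form obeys
$$\mathcal E_{\rm dil}(f)\le {\rm const}\cdot\sup_k k^2\tilde A^2(k)\int dP\,dE\,e^{-\beta E}\max_{\rm circle}f'[\lambda_0,\lambda_1,\lambda_2]^2 .$$

Take $f(\lambda)=\zeta(\Lambda(\lambda-\Lambda))$, with $\zeta$ a smooth bump on $[0,1]$ and $\Lambda$ large. Then $\|f\|^2$ is of order $e^{-\beta\Lambda^2}/\Lambda$. Circles that meet the support of $f$ have $E\ge\Lambda^2+\frac12(|P-\Lambda|-1)_+^2$, so their total weight is $O(e^{-\beta\Lambda^2})$.

If $E\le5\Lambda^2/4$ and one rapidity lies in the support, the other two are at most $\Lambda/2$ in modulus. The divided difference is then $O(1/\Lambda)$. For larger $E$ it is $O(\Lambda^3)$, and the weight is exponentially smaller. Thus $\mathcal E_{\rm dil}(f)/\|f\|^2=O(1/\Lambda)$. The overlaps of $f/\|f\|$ with $1,\lambda,\lambda^2$ tend to zero, and subtracting them leaves $\mathcal E_{\rm dil}$ unchanged. This proves the theorem.

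---

# Supplemental Material

We prove Theorems 1 and 2. We write $\langle\lambda\rangle=\sqrt{1+\lambda^2}$ and $\lambda_{ij}=\lambda_i-\lambda_j$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that depend only on parameters held fixed. The symbol $\Theta$ stands for any factor bounded by $Ce^{C|\lambda|}$. Such a factor is dominated by any negative power of $m$.

## S1. Thermodynamics of the Lieb-Liniger model

By Eq. (1), $\epsilon-\beta\lambda^2$ is bounded together with all its derivatives. Hence $n\asymp e^{-\beta\lambda^2}$ and $\sup n<1$. Since $\int T=1$, the Neumann series for $T^{\rm dr}$ converges, so $T^{\rm dr}$ is bounded and $T^{\rm dr}\ge T$.

We insert this bound in $T^{\rm dr}=T+TnT+TnT^{\rm dr}nT$ and use $\langle\lambda-\lambda'\rangle\le\sqrt2\langle\lambda\rangle\langle\lambda'\rangle$. This gives
$$\begin{gathered}T^{\rm dr}_{12}\asymp\langle\lambda_{12}\rangle^{-2},\qquad 1\le Z=1+O(\langle\lambda\rangle^{-2}),\qquad v=2\lambda+O(1),\\ m\asymp e^{-\beta\lambda^2},\qquad m'/m=-2\beta\lambda+O(1).\end{gathered}\tag{S1}$$
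Every derivative of $T$ is bounded by a multiple of $T$. The derivatives of $T^{\rm dr}$ therefore obey the same upper bound as $T^{\rm dr}$, and those of $Z$, $v$ and $m'/m$ are bounded.

The velocity is monotonic [14]; we need the quantitative form $v'\asymp1$. Differentiating the equations for $Z$ and $Zv$ gives
$$Zv'(\lambda)=2+\int d\lambda'\,T'(\lambda-\lambda')\,n(\lambda')Z(\lambda')\,[v(\lambda')-v(\lambda)].$$
If $v$ is nondecreasing, the integrand is nonnegative, so $v'\ge2/Z\ge2(1-\sup n)$. Now replace $n$ by $sn$ with $s\in[0,1]$. The function $v'$ depends continuously on $s$ in the supremum norm. The set of $s$ for which $\inf v'\ge0$ is thus open and closed, and it contains $0$. This proves the claim.

Differentiating $F=f+T*(nF)$ gives
$$g_F=\partial F+\mathcal KF,\qquad \partial=Z^{-1}\frac{d}{d\lambda},\qquad \mathcal KF=-Z^{-1}T^{\rm dr}(n'F),$$
with
$$\|\mathcal KF\|_{C^1}\lesssim\int m\langle\lambda\rangle|F|.\tag{S2}$$

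Finally, put $\kappa_{12}=(T^{\rm dr}_{12})^2|v_{12}|$ and $\alpha_1=\int d\lambda_2\,m_2\kappa_{12}$. Then $\kappa$ and $\alpha'$ are bounded, and $\alpha\asymp\langle\lambda\rangle^{-3}$. Equation (2) reads $\mathcal E(F)=\mathcal B(g_F)$, where
$$\mathcal B(g)=\Gamma\int m_0Z_0^2m_1m_2\,\kappa_{12}\,(g[01]-g[02])^2.\tag{S3}$$
We use the same letters for the associated bilinear forms.

## S2. Coercivity of the collision operator

We first work with $C^2$ functions that are polynomially bounded together with their first two derivatives. This class contains the zero modes $z_j=(\lambda^j)^{\rm dr}$, $j=0,1,2$, for which $g=0,1,v$. Define
$$\|g\|_s^2=\int m\langle\lambda\rangle^{-4}g^2+\iint_{|\lambda_{01}|<1}m_0m_1\langle\lambda_0\rangle^{-3}g[01]^2,\qquad \|F\|_*^2=\int m\langle\lambda\rangle^{-2}F^2+\|\partial F\|_s^2 .$$

For a weight $q>0$ and a function $X$, expanding $\int q(w'-Xw)^2\ge0$ gives
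$$\int q\,w'^2\ge-\int[(qX)'+qX^2]\,w^2.\tag{S4}$$
With $q=m\langle\lambda\rangle^{-j}$ and $X=\beta\lambda$, the right side is $\int q\,[\beta^2\lambda^2+O(\langle\lambda\rangle)]w^2$. Combining this with the Poincaré inequality on a bounded interval yields
$$\int m\langle\lambda\rangle^{2-j}(f-f(0))^2\lesssim\int m\langle\lambda\rangle^{-j}f'^2.\tag{S5}$$

**Lemma 1.** $\|F\|_*^2\lesssim\mathcal E(F)+\sum_j(F,z_j)^2$.

*Proof.* Write $g=g_F$. We have $g[012]=(g_0-\ell_{12}(v_0))/(v_{01}v_{02})$, where $\ell_{12}$ is the linear interpolant of $g$ at $v_1$ and $v_2$. Restrict Eq. (2) to $\lambda_1\in[-2,-1]$ and $\lambda_2\in[1,2]$, and apply Jensen's inequality in these two variables. With $\ell$ the average of $\ell_{12}$, we obtain
$$\int m\langle\lambda\rangle^{-4}\,(g-\ell(v))^2\lesssim\mathcal B(g).\tag{S6}$$
Subtracting a zero mode from $F$, we may assume $\ell=0$.

Next restrict Eq. (S3) to $|\lambda_{01}|<1$, with $\lambda_2\in[2,3]$ if $\lambda_0<0$ and $\lambda_2\in[-3,-2]$ otherwise. There $\kappa_{12}\asymp\langle\lambda_0\rangle^{-3}$ and $|g[02]|\lesssim(|g_0|+|g_2|)/\langle\lambda_0\rangle$. Together with Eq. (S6), this gives $\|g\|_s^2\lesssim\mathcal B(g)$.

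Since $f'=Zg-T*(nZg)$, we also have $\int m\langle\lambda\rangle^{-4}f'^2\lesssim\mathcal B(g)$. Subtracting a multiple of $z_0$, we may assume $f(0)=0$. Then Eq. (S5), the bound $|F|\lesssim|f|+\int m|f|$ and Eq. (S2) give $\|F\|_*^2\lesssim\mathcal B(g)$.

For general $F$ there is thus a zero mode $F_0$ with $\|F-F_0\|_*^2\lesssim\mathcal E(F)$. The kernel is finite dimensional, so $\|F_0\|_*\lesssim\sum_j|(F,z_j)|+\|F-F_0\|_*$. ∎

Lemma 1 and Fatou's lemma show that $\mathcal E$ is closable in $L^2(m\,d\lambda)$. We define $\mathcal L$ by its closure. Lemma 1 then shows that the kernel is spanned by the $z_j$. The estimates below extend to the form domain by continuity.

*Proof of Theorem 2.* Now $Z=1$, $g=f'$ and $T^{\rm dr}$ is constant. By symmetry we may replace $|v_{12}|^3$ in Eq. (2) by $\frac13\sum_{i<j}|v_{ij}|^3$. This is $\gtrsim\langle\lambda_0\rangle^3$ on the region used for Eq. (S6), so the weight there improves to $m\langle\lambda\rangle^{-1}$. By Eq. (S5) with $j=1$, there is a quadratic polynomial $f_0$ such that
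$$\int m\big[\langle\lambda\rangle^{-1}(f'-f_0')^2+\langle\lambda\rangle(f-f_0)^2\big]\lesssim\mathcal E(f).$$
This identifies the kernel and gives the gap. It also makes the form domain compactly embedded in $L^2(m\,d\lambda)$, so the spectrum is discrete. ∎

## S3. Local part of the collision operator

Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $[-1,1]$. Put $\chi_{01}=\chi(\lambda_{01})$. We measure the remainders using
$$Y_g(\lambda_0)=m_0\Big(g_0^2+\int_{|\lambda_{01}|<1}\!d\lambda_1\,g[01]^2\Big)^{1/2},\qquad |g|_1=\int\big(m|g|+m^{3/4}Y_g\big),$$
$$G_w=m^{1/2}|\partial w|+Y_{\partial w}+m^{-1/2}Y_w .$$

These quantities have two simple properties. First, $(bg)[01]=b_1\,g[01]+g_0\,b[01]$, so
$$Y_{bg}(\lambda_0)\lesssim\|b\|_{C^1([\lambda_0-1,\lambda_0+1])}\,Y_g(\lambda_0).\tag{S7}$$
Second, for every $\delta>0$,
$$\int m^\delta Y_g^2+|g|_1^2\lesssim\|g\|_s^2,\qquad\int m^\delta G_w^2\lesssim\|w\|_*^2.\tag{S8}$$
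The last bound uses Hardy's inequality in the form $\int_{|\lambda_{01}|<1}w[01]^2d\lambda_1\lesssim\int_{|\lambda_{01}|<1}w_1'^2\,d\lambda_1$.

**Lemma 2.** *There is a decomposition*
$$\mathcal B(g,\tilde g)=\int mD\,g\tilde g+\mathcal N(g,\tilde g)+\mathcal R(g,\tilde g).$$
*Here $D$ and $D'$ are bounded, $D=D_0\lambda^{-4}[1+O(1/|\lambda|)]$ at large $|\lambda|$, and*
$$\mathcal N=2\Gamma\iint(1-\chi_{01})\,m_0Z_0^2m_1\alpha_1\,g[01]\,\tilde g[01],$$
$$|\mathcal R|\lesssim|g|_1|\tilde g|_1+\int\Theta\,m\,\big(|g|Y_{\tilde g}+|\tilde g|Y_g+Y_gY_{\tilde g}\big).\tag{S9}$$

*Proof.* Expanding Eq. (S3) gives
$$\mathcal B(g,\tilde g)=2\Gamma\iint m_0Z_0^2m_1\alpha_1\,g[01]\,\tilde g[01]-2\Gamma\iiint m_0Z_0^2m_1m_2\,\kappa_{12}\,g[01]\,\tilde g[02].$$
In the first term insert $1=(1-\chi_{01})+\chi_{01}$. The first piece is $\mathcal N$. In the second piece, the products $g_0\tilde g_0$ and $g_1\tilde g_1$ are local, and the mixed products are $\lesssim|g|_1|\tilde g|_1$.

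In the second term write $g[01]=\chi_{01}g_0/v_{01}+r_{01}$, and likewise for $\tilde g[02]$. The remainder satisfies
$$\int d\lambda_1\,m_1|r_{01}|\lesssim\int m|g|+\Theta Y_g(\lambda_0).$$
Since $\kappa$ is bounded, every product that contains a remainder obeys Eq. (S9).

The local terms add up to
$$D(\lambda_0)=2\Gamma\int d\lambda_1\,m_1\chi_{01}\frac{Z_0^2\alpha_1+Z_1^2\alpha_0}{v_{01}^2}-2\Gamma Z_0^2\iint d\lambda_1d\lambda_2\,m_1m_2\kappa_{12}\frac{\chi_{01}\chi_{02}}{v_{01}v_{02}} .$$
This function and its derivative are bounded. For large $|\lambda_0|$, the term with $\alpha_0$ is $O(|\lambda_0|^{-5})$. In the other terms we may restrict to $|\lambda_1|,|\lambda_2|\le|\lambda_0|/2$, with a Gaussian error. They then combine into $\Gamma Z_0^2\iint m_1m_2\kappa_{12}\,v_{12}^2/(v_{01}v_{02})^2$. Using $v=2\lambda+O(1)$ gives the stated asymptotics. ∎

Lemma 2 and Eq. (S8) imply $\mathcal B(g)\lesssim\|g\|_s^2$. The form norm is therefore equivalent to $\|F\|+\|F\|_*$. Moreover, $|\mathcal N|\le\int\Theta Y_gY_{\tilde g}$, and for any $b\in C^1$,
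$$|\mathcal B(g,b)|\lesssim\|b\|_{C^1}|g|_1.\tag{S10}$$
Set $M=mD/Z^2$. Combining these bounds with Eq. (S2), we find
$$\Big|\mathcal E(h,u)-\int Mh'u'\Big|\lesssim\Big(|\partial h|_1+\int m\langle\lambda\rangle|h|\Big)\|u\|_*+\int\Theta\,Y_{\partial h}Y_{\partial u}.\tag{S11}$$

*Proof of Theorem 1(a).* It remains to find the spectrum. Fix $\gamma>0$ and a smooth bump $\zeta$ on $[0,1]$. For large $\Lambda$ put
$$h=m^{-1/2}\zeta(\lambda-\Lambda)\cos q\lambda,\qquad q=\Lambda^2\sqrt{\gamma/D_0}.$$
Then $\|h\|\asymp1$ and $Y_{\partial h}\le\Theta m^{1/2}$, with $Y_{\partial h}$ supported near $\Lambda$. The right side of Eq. (S11) is thus $o(1)\|u\|_*$.

Replacing $M$ by $mD_0\Lambda^{-4}$ costs $O(1/\Lambda)\|u\|_*$. Also $-(mh')'/m=q^2h+O(\Lambda^2)m^{-1/2}$ on the support of $h$. An integration by parts now gives
$$|\mathcal E(h,u)-\gamma(h,u)|\le o(1)\,(\|u\|+\|u\|_*).$$
If $\gamma$ were outside the spectrum, then $u=(\mathcal L-\gamma)^{-1}h$ would be bounded in the form norm. This would give $\|h\|^2=o(1)$, a contradiction. ∎

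## S4. Upper bound on the decay

Fix $\eta\in(0,1)$ and a constant $C_2$. Call $\phi\in C^2$ *admissible* if it vanishes on $[-R,R]$, is constant near $\pm\infty$, and obeys
$$|\phi'|\le\sqrt{1-\eta}\,\beta|\lambda|,\qquad|\phi''|\le C_2 .$$

**Lemma 3.** *There are $R$ and $c_1>0$ such that, for every admissible $\phi$ and every $u$ in the form domain orthogonal to the kernel, $w=e^\phi u$ satisfies*
$$\mathcal E(e^{2\phi}u,u)\ge c_1\|w\|_*^2+D_0\int_{|\lambda|>R}m\lambda^{-4}\big[(1-\eta)\beta^2\lambda^2-\phi'^2\big]w^2.\tag{S12}$$

*Proof.* Let $\varepsilon_R$ denote quantities that tend to zero as $R\to\infty$, uniformly in $\phi$ and $u$. Let $1_R$ be the indicator of $|\lambda|>R-1$. Admissibility implies $m^{1/2}e^{|\phi|}\lesssim m^{\delta}$ for some $\delta>0$. By Eq. (S8),
$$\int1_R\Theta\,m^{1/2}e^{|\phi|}G_w\le\varepsilon_R\|w\|_*,\qquad\int1_R\Theta\,m^{1/2}e^{|\phi|}G_w^2\le\varepsilon_R\|w\|_*^2.\tag{S13}$$

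*Step 1: moving the weight.* The left side of Eq. (S12) is $\mathcal E(e^\phi w,e^{-\phi}w)$. Put $a=\partial w$, $b=\phi'w/Z$ and
$$g_\pm=\partial(e^{\pm\phi}w)=e^{\pm\phi}(a\pm b)=a+d_\pm .$$
By Eq. (S7),
$$m^{1/2}|d_\pm|+Y_{d_\pm}\le1_R\,\Theta\,e^{(\pm\phi)_+}G_w .$$
In particular $|d_\pm|_1\le\varepsilon_R\|w\|_*$. We compare $\mathcal B(g_-,g_+)$ with $\mathcal B(a,a)$ using the three terms of Lemma 2.

The local terms differ by exactly $-\int M\phi'^2w^2$.

The remainders differ by $\mathcal R(d_-,a)+\mathcal R(a,d_+)+\mathcal R(d_-,d_+)$. Each of these carries a total weight of at most $e^{|\phi|}$. By Eqs. (S9) and (S13), they are bounded by $\varepsilon_R\|w\|_*^2$.

For $\mathcal N$, write $g_\pm[01]=e^{\pm\phi_1}(a[01]+r^\pm_{01})$, where
$$e^{\pm\phi_1}r^\pm_{01}=a_0\,(e^{\pm\phi})[01]\pm(e^{\pm\phi}b)[01].$$
The exponentials cancel in the product $g_-[01]\,g_+[01]$. By Eq. (S7),
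$$m_0\Big(\int_{|\lambda_{01}|<1}d\lambda_1\,(r^\pm_{01})^2\Big)^{1/2}\le1_R\Theta\,m^{1/2}G_w .$$
By Eq. (S13), the two values of $\mathcal N$ differ by at most $\varepsilon_R\|w\|_*^2$.

For the dressing terms, Eq. (S2) gives $\|\mathcal K(e^{\pm\phi}w)-\mathcal Kw\|_{C^1}\le\varepsilon_R\|w\|_*$. Together with Eq. (S10) and the bound on $|d_\pm|_1$, this shows that they also change by at most $\varepsilon_R\|w\|_*^2$.

Inserting the asymptotics of $D$, we conclude that
$$\mathcal E(e^{2\phi}u,u)\ge\mathcal E(w)-D_0\int_{|\lambda|>R}m\lambda^{-4}\phi'^2w^2-\varepsilon_R\|w\|_*^2.\tag{S14}$$

*Step 2: the tail.* Restrict Eq. (S3), with $g=g_w$, to $|\lambda_0|>R/2$ and $|\lambda_1|,|\lambda_2|<R/4$. We use
$$g[01]-g[02]=\frac{g_0v_{12}}{v_{01}v_{02}}-\frac{g_1}{v_{01}}+\frac{g_2}{v_{02}} .$$
The last two terms, and the part $\mathcal Kw$ of $g_0$, have squared norm $\lesssim R\,\|w\|_*^2\int_{|\lambda|>R/2}m$ in this integral. The remaining term produces the coefficient $D_0\lambda_0^{-4}(1+\varepsilon_R)$. Hence
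$$\mathcal E(w)\ge D_0\int_{|\lambda|>R/2}m\lambda^{-4}w'^2-\varepsilon_R\|w\|_*^2 .$$
Apply Eq. (S4) with $q=m\lambda^{-4}$ and $X=\beta\lambda\,\chi(\lambda/R)$. Its right side is $\int q\,[\beta^2\lambda^2(2\chi-\chi^2)+O(|\lambda|)]w^2$. Therefore
$$\mathcal E(w)\ge\beta^2D_0\int_{|\lambda|>R}m\lambda^{-2}w^2-\varepsilon_R\|w\|_*^2.\tag{S15}$$

*Step 3: the zero modes.* Since $(u,z_j)=0$, we have $|(w,z_j)|=|(w,(1-e^{-\phi})z_j)|\le\varepsilon_R\|w\|_*$. For large $R$, Lemma 1 gives $\mathcal E(w)\ge c_0\|w\|_*^2$, with $c_0>0$ independent of $R$.

Use this bound on $\eta\,\mathcal E(w)$ and Eq. (S15) on $(1-\eta)\mathcal E(w)$. For $R$ large enough, Eq. (S14) yields the lemma with $c_1=\eta c_0/2$. ∎

*Proof of Theorem 1(b).* Let $\eta$ and $\gamma$ be small, and put $s=\lambda^2/\lambda_\gamma^2$. Choose a smooth function $B$ with
$$0\le B(s)\le\sqrt{(1-\eta-s)_+},\qquad\int_0^1B\,ds\ge\tfrac23-2\eta .$$
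Define $\phi$ by $\phi(0)=0$ and $\phi'=-\beta\lambda\,B(s)\,\chi(\lambda/2R)$. It is admissible, with $C_2$ independent of $\gamma$ and $R$. For $s\ge1-\eta$ it equals a constant $-\phi_\infty$, where $\phi_\infty\ge(1-3\eta)\Phi-O(1)$ and $\Phi$ is given by Eq. (5).

For $|\lambda|>R$ and $s<1-\eta$, the integrand in Eq. (S12), including the factor $D_0$, is at least $\gamma mw^2$. For small $\gamma$, the term $c_1\|w\|_*^2$ gives the same bound on $|\lambda|\le R$. Thus
$$\mathcal E(e^{2\phi}u,u)\ge\gamma\|e^\phi u\|^2-\gamma e^{-2\phi_\infty}\|u\|^2 .$$

Let $\Pi$ be the spectral projector of $\mathcal L$ onto $(0,(1-\eta)\gamma]$, and let $N=\|e^\phi\Pi\|$. For a unit vector $u$ in the range of $\Pi$, the left side equals $(e^\phi u,e^\phi\mathcal Lu)$, which is at most $(1-\eta)\gamma N^2$. Taking the supremum over $u$ gives $\eta N^2\le e^{-2\phi_\infty}$.

For polynomially bounded $F$, the norm $\|e^{-\phi}F\|$ is bounded uniformly in $\gamma$. Therefore
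$$\nu_F\big((0,(1-\eta)\gamma]\big)=\|\Pi F\|^2\le N^2\|e^{-\phi}F\|^2\lesssim e^{-2(1-3\eta)\Phi}.$$
Since $\eta$ is arbitrary, $\nu_F((0,\gamma])\le\exp[-(1-o(1))/(4t_*\gamma)]$. Laplace's method applied to $C_F(t)=t\int_0^\infty e^{-\gamma t}\nu_F((0,\gamma])\,d\gamma$ completes the proof. ∎

## S5. Lower bound on the decay

We now prove Theorem 1(c). By reflection and a change of sign, we may assume $F(\lambda)/\lambda\to+\infty$ as $\lambda\to+\infty$. Write $u(t)=e^{-t\mathcal L}F$. For large $\tau$ put
$$\gamma=(8t_*\tau)^{-1/2},\qquad\Lambda=\gamma^{-1/4},\qquad U=\int_0^\tau dt\,e^{\gamma t}u(t).$$
Then $\gamma\tau=\Phi=\sqrt{\tau/8t_*}$. Since $(\mathcal L-\gamma)U=F-e^{\gamma\tau}u(\tau)$, every $h$ in the form domain obeys
$$e^{\gamma\tau}(h,u(\tau))=(h,F)-\big[\mathcal E(h,U)-\gamma(h,U)\big].\tag{S16}$$
We will choose $h$ so that the first term on the right dominates.

### S5.1 A weighted bound on $U$

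Apply Lemma 3 with $\eta=3/4$. Choose an even admissible $\phi\ge0$ with $\phi'=\beta\lambda/2$ on $2R\le|\lambda|\le4\lambda_\gamma$, smoothly cut off by $|\lambda|=5\lambda_\gamma$. This can be done with $C_2$ independent of $\gamma$ and $R$.

By Eq. (S12), $\|e^\phi u(t)\|$ is nonincreasing, so it is bounded uniformly in $t$ and $\gamma$. Hölder's inequality and Theorem 1(b) give
$$\|e^{\phi/4}u(t)\|\le\|e^\phi u(t)\|^{1/4}\|u(t)\|^{3/4}\lesssim\exp\Big(-\tfrac23\sqrt{t/2t_*}\Big).$$
For $t\le\tau$ we have $\gamma t\le\frac12\sqrt{t/2t_*}$. Hence both $W=e^{\phi/4}U$ and $e^{\phi/4}\mathcal LU$ have bounded norm. Lemma 3 with the weight $\phi/4$ now gives
$$\|W\|_*\lesssim1,\qquad e^{-\phi/4}\lesssim e^{-\beta\lambda^2/16}\quad\text{for }|\lambda|\le4\lambda_\gamma.\tag{S17}$$
By Eq. (S7), also $\|U\|_*\lesssim1$.

### S5.2 The test function

Fix a large $R_0$, independent of $\gamma$, beyond which $F$ and $D$ are positive. On $[R_0,3\lambda_\gamma+1]$ solve
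$$(M\varphi')'=-\gamma m\varphi,\qquad\varphi(R_0)=0,\qquad M\varphi'(R_0)=1 .$$
Put $y=m\varphi$ and $J=M\varphi'$, and define $\psi_1=y/\sqrt m$ and $\psi_2=\lambda^3J/(\beta D_0\sqrt m)$. With $s=\lambda^2/\lambda_\gamma^2$, Eq. (S1) and Lemma 2 give
$$\psi_1'=\beta\lambda(\psi_2-\psi_1)+O(|\psi|),\qquad\psi_2'=\beta\lambda(\psi_2-s\psi_1)+O(|\psi|).\tag{S18}$$

*Growth.* For $\delta>0$ let $V=(\psi_2-\psi_1)^2+(|1-s|+\delta^2)\psi_1^2$. Equation (S18) implies
$$V'\le\Big[\beta\lambda\big(2\sqrt{(1-s)_+}+\delta\big)+O_\delta(1)\Big]V .$$
Integrating, and using that $\delta$ is arbitrary, we get
$$\log|\psi|\le\Phi\big[1-(1-s)_+^{3/2}\big]+o(\Phi).\tag{S19}$$
The function $\beta\lambda^2/2-\Phi[1-(1-s)_+^{3/2}]$ increases strictly from zero. Hence $|y|+|J|\le e^{-\Phi/C}$ for $\lambda\ge\lambda_\gamma/2$.

*Positivity.* For $\lambda\le\lambda_\gamma/2$, the ratio $r=\psi_1/\psi_2$ starts from zero and obeys
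$$r'=\beta\lambda(1-2r+sr^2)+O(1+r^2).$$
For large $R_0$, the right side is negative at $r=1$ and exceeds $1$ for $0\le r\le1/4$. So $0\le r\le1$ throughout, and $r\ge1/4$ for $\lambda\ge R_0+1$. Since $J'/J=-\gamma\lambda^3r/(\beta D_0)$, on $[R_0+1,\lambda_\gamma/2]$ we have
$$e^{-C\gamma\lambda^4}\le J\lesssim e^{-\gamma\lambda^4/C},\qquad y\asymp\lambda^3J.\tag{S20}$$

Let $h=\zeta\varphi$, where the cutoff $\zeta$ is supported in $(R_0,3\lambda_\gamma+1)$, equals one on $[R_0+1,3\lambda_\gamma]$, and has uniformly bounded derivatives. We have $m|\varphi'|\lesssim\lambda^4|J|$. Since $D'$ is bounded, $m|\varphi''|$ is polynomially bounded, uniformly in $\gamma$. Equations (S19) and (S20) then give
$$\|h\|\le e^{(1+o(1))\Phi},\qquad Y_{\partial h}\le\Theta,\qquad|\partial h|_1+\int m\langle\lambda\rangle|h|\lesssim\Lambda^5.\tag{S21}$$
The integrand of $(h,F)$ is nonnegative up to $\lambda_\gamma/2$ and exponentially small beyond. Keeping only the interval $[\Lambda,2\Lambda]$, we find
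$$(h,F)\gtrsim\Lambda^5\inf_{\lambda\ge\Lambda}\frac{F(\lambda)}{\lambda}\gg\Lambda^5.\tag{S22}$$

### S5.3 Conclusion

On the support of $Y_{\partial h}$, Eqs. (S7) and (S17) give $Y_{\partial U}\le\Theta\,m^{1/16}G_W$. By Eq. (S8), $\int\Theta Y_{\partial h}Y_{\partial U}\lesssim1$. Equations (S11) and (S21), together with the equation for $\varphi$, therefore yield
$$\mathcal E(h,U)-\gamma(h,U)=\int M\zeta'\,(\varphi U'-\varphi'U)+O(\Lambda^5).$$
The part of the integral near $R_0$ is $O(1)$. By Eqs. (S17) and (S19), the part near $3\lambda_\gamma$ is at most
$$\exp\big[(1+o(1))\Phi-\tfrac{9}{16}\beta\lambda_\gamma^2\big]=\exp\big[-(\tfrac{11}{16}-o(1))\Phi\big].$$

By Eq. (S22), the right side of Eq. (S16) thus exceeds $1$ for all large $\tau$. The Cauchy-Schwarz inequality gives $\|u(\tau)\|\ge e^{-\gamma\tau}/\|h\|\ge e^{-(2+o(1))\Phi}$. Equivalently,
$$C_F(2\tau)\ge\exp\big[-(1+o(1))\sqrt{2\tau/t_*}\big].$$
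Together with part (b), this proves the first limit in Eq. (4).

The second limit follows from de Bruijn's Tauberian theorem [15]. For a finite measure $\nu$ on $(0,\infty)$ and $b>0$, that theorem states that $-\log\int e^{-\gamma t}d\nu\sim2\sqrt{bt}$ as $t\to\infty$ if and only if $-\log\nu((0,\gamma])\sim b/\gamma$ as $\gamma\to0$. Here $b=1/4t_*$. ∎
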